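\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal placement of the controllers on linear and square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sorrentino conjectured, from numerical tests on lattices, that pinning control works best when the controlled nodes are spread as uniformly as possible. Here the optimal placement is determined for both of the lattices he considered, at every control gain. On a ring, for any number of nodes and of controllers, the optimum is the maximally even arrangement. It is unique up to rotation and does not depend on the gain. On the square lattice with a small fraction $p$ of controlled nodes, a nearly triangular array is optimal among all placements, and the optimal controllability is obtained up to a relative error $O(\sqrt p)$. Rings of communities are also solved.
\end{abstract}
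\maketitle

\textbf{A network of coupled dynamical systems can be steered onto a reference evolution by feedback applied at a few of its nodes. How well this works depends on where those nodes are. The number of possible placements is enormous, so they are usually chosen by rules of thumb, such as keeping the controllers far apart.}

\textbf{Here we prove which placements are best in two standard geometries. On a ring the answer is an arithmetic pattern, the same for weak and for strong feedback. On a square lattice, sparse controllers should not follow the symmetry of the lattice: a triangular array does better than the square arrays that maximize their separation.}

\section{Introduction}

In Ref.~\cite{PC} the controllability of a diffusively coupled network was expressed through the spectrum of a single matrix. Sorrentino \cite{So} then compared several topologies numerically. On a ring, he found that the best placement always maximized the average distance among the controllers, and he observed the same for two controllers on a square lattice. This led him to conjecture that a uniform distribution of the controllers is a general design principle, which he also used to interpret the effects of degree correlation and of community structure.

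The setting is a network of $N$ identical systems,
\begin{equation}
\frac{dx_i}{dt}=f(x_i)-\sigma\sum_{j=1}^N \mathcal L_{ij}h(x_j)+\sigma\kappa B_i\,[h(s)-h(x_i)] .
\label{model}
\end{equation}
Here $\mathcal L$ is the positive semidefinite Laplacian of an undirected network, $s(t)$ solves $ds/dt=f(s)$, and $0<\kappa<\infty$ is the control gain. We have $B_i=1$ on the set $S$ of the $m$ pinned nodes, and $B_i=0$ elsewhere.

Much of the later work concerns infinite gain. For general networks there are spectral bounds \cite{Liu}, an NP-hardness result with greedy heuristics \cite{Wang}, and a solution within the annealed approximation \cite{Ann}. On rings, Patterson, McGlohon and Dyagilev \cite{Pat} gave polynomial algorithms. Fitch and Leonard \cite{FL} showed, for a noise-related index, that equal spacing is optimal when $m$ divides $N$. At infinite gain the controllers cut a ring into independent arcs, whereas at finite gain all the arcs interact. On a continuous loop, Exner \cite{Ex} proved that equal spacing maximizes the ground state energy of attractive point interactions, and of weak or strong repulsive ones. On a discrete ring, however, equal spacing is usually impossible.

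In two dimensions, expansions are known for periodic traps on lattices \cite{Mon} and for small traps in the continuum \cite{KTW,PIW}, where the triangular array is favored among Bravais lattices. These expansions are made for a prescribed arrangement or a fixed number of traps. They do not bound the controllability of an arbitrary placement with a given density.

Section II defines the controllability indices and proves an upper bound valid for every network. In Sec.~III the ring is solved exactly, which proves the observation of Ref.~\cite{So}. In Sec.~IV the bound of Sec.~II is used to solve the square lattice for sparse controllers. Section V treats rings of communities. To our knowledge, these are the first solutions of the two lattice problems at arbitrary finite gain.

\section{A structural bound on network controllability}

Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of
\begin{equation}
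\mathcal M=\mathcal L+\kappa B,\qquad B=\mathrm{diag}(B_i).
\end{equation}
The reference evolution is linearly stable when all the numbers $\sigma\mu_i$ lie in the interval where the Master Stability Function is negative \cite{PeCa,PC}. As in Ref.~\cite{So}, we distinguish two cases. If that interval is bounded (class I), controllability is measured by $1/R=\mu_1/\mu_N$. If it is unbounded (class II), it is measured by $\mu_1$.

The following bound reduces the placement problem to one about charges with a pair interaction. We write $P_t=e^{-t\mathcal L}$, and $|\cdot|$ for the Euclidean norm.

\medskip\noindent\textbf{Lemma 1.} \emph{Consider any undirected network and any nonempty $S$. For $\lambda>0$, set $t_*=(\ln 2)/\lambda$ and $K=\int_0^{t_*}e^{\lambda t}P_t\,dt$. Suppose that every probability vector $q$ supported on $S$ satisfies}
\begin{equation}
\langle q,Kq\rangle+\frac{|q|^2}{\kappa}\ \ge\ \frac{2}{N\lambda}.
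\label{crit}
\end{equation}
\emph{Then $\mu_1\le\lambda$.}

\medskip\noindent\emph{Proof.} Let $q$ minimize the left side of (\ref{crit}), with minimum $c$ and support $A$, and put $U=Kq$. Minimality gives $U_i+q_i/\kappa\ge c$ on $S$, with equality on $A$. So $v=c\mathbf 1-U$ equals $q/\kappa>0$ on $A$ and is nonpositive on $S\setminus A$. Writing $v=v_+-v_-$ for its positive and negative parts, we get $\kappa\langle v_+,Bv_+\rangle=|q|^2/\kappa$.

We have $(\mathcal L-\lambda)K=I-2P_{t_*}$ and $K\mathbf 1=\mathbf 1/\lambda$. The matrix $KP_{t_*}$ is positive semidefinite and has eigenvalue $1/\lambda$ on $\mathbf 1$, so $\langle q,KP_{t_*}q\rangle\ge 1/(N\lambda)$. With $y=N\lambda c\ge2$, it follows that
\begin{equation}
\langle v,(\mathcal L-\lambda)v\rangle+\frac{|q|^2}{\kappa}
=-N\lambda c^2+3c-2\langle q,KP_{t_*}q\rangle
\le-\frac{(y-1)(y-2)}{N\lambda}\le0 .
\label{quad}
\end{equation}

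It remains to discard $v_-$, which is supported on $\Omega=\{U>c\}$. This set is disjoint from $A$. Let $X_t$ be the random walk generated by $-\mathcal L$, and $\tau$ its hitting time of $A$. Since $U\le c$ on $A$, the strong Markov property gives
\[
U_i=\mathbb E_i\int_0^{t_*}e^{\lambda t}q_{X_t}\,dt\le 2c\,\mathbb P_i(\tau\le t_*).
\]
Hence a walk started in $\Omega$ stays there until time $t_*$ with probability less than $1/2=e^{-\lambda t_*}$. These probabilities are the row sums of $e^{-t_*\mathcal L_\Omega}$, where $\mathcal L_\Omega$ is the principal submatrix on $\Omega$. Therefore $\langle v_-,(\mathcal L-\lambda)v_-\rangle\ge0$.

Finally, $\langle v_+,\mathcal Lv_-\rangle\le0$, so (\ref{quad}) implies $\langle v_+,(\mathcal M-\lambda)v_+\rangle\le0$ with $v_+\ne0$. $\square$

\section{Linear lattices}

Consider a ring of $N\ge3$ nodes with $1\le m<N$ controllers. The \emph{maximally even} set \cite{CD} is
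\begin{equation}
S^*=\{\lfloor iN/m\rfloor:\ i=0,\dots,m-1\}.
\end{equation}
For example, $N=12$ and $m=5$ give the gaps $2,2,3,2,3$. Such sets are the ground states of lattice gases with convex repulsion \cite{Hub,PU}, and their values often form devil's staircases \cite{BB}. Those results concern sums of pair energies, which $\mu_1$ is not. Our proof borrows the ordering of orbits by a rotation number, familiar from Aubry--Mather theory \cite{AL}.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $N$, $m$ and $\kappa$ as above, the placements that maximize $\mu_1$ are exactly the rotations of $S^*$. If $N$ is even, these are also exactly the placements that minimize $\mu_N$, and exactly those that maximize $1/R$.}

\medskip\noindent\emph{Proof.} For $\epsilon=\pm1$, let $E_\epsilon(S)$ be the lowest eigenvalue of $\mathcal L+\epsilon\kappa B$. Then $\mu_1=E_+$. For even $N$, conjugation by $\mathrm{diag}((-1)^n)$ gives $\mu_N=4-E_-$. So it suffices to show that the maximizers of $E_\epsilon$ are the rotations of $S^*$, for both signs. We use the following notation.
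\begin{center}
\begin{tabular}{c|ccccc}
$\epsilon$ & $C$ & $T$ & $J$ & $\beta$ & range of $k$\\ \hline
$+1$ & $\cos$ & $\tan$ & $(-\pi/2,\pi/2)$ & $\kappa/\sin k$ & $0<k<\pi$\\
$-1$ & $\cosh$ & $\tanh$ & $\mathbb R$ & $\kappa/\sinh k$ & $\sinh k>\kappa/2$
\end{tabular}
\end{center}
In both cases we put $\lambda(k)=2-2C(k)$, and we have
\begin{equation}
\frac{C(\theta\pm k)}{C(\theta)}=C(k)\mp\epsilon\,\frac{\kappa}{\beta}\,T(\theta).
\label{add}
\end{equation}

\smallskip\noindent(i) \emph{A circle map.} For $\theta\in J$ with $T(\theta)-\beta\in T(J)$, define $\delta(\theta)>0$ by
\[
T(\theta-\delta(\theta))=T(\theta)-\beta .
\]
The map $\theta-\delta(\theta)$ has positive derivative. Since $T'=1+\epsilon T^2$,
\[
\delta'=1-\frac{1+\epsilon T^2}{1+\epsilon(T-\beta)^2},
\]
so $\epsilon\delta'$ has the sign of $\beta-2T(\theta)$.

There is a unique $\theta_*$ with $\theta_*,\theta_*+k\in J$ and $T(\theta_*)+T(\theta_*+k)=\beta$. At both ends of the window $I=[\theta_*,\theta_*+k]$ the value of $\delta$ is $2\theta_*+k$. Thus $\epsilon\delta$ is larger everywhere in $I$ than anywhere outside it. Define
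\[
H(y)=y-\delta(y)\quad(y\in I),\qquad H(y+k)=H(y)+k .
\]
This is an increasing homeomorphism of $\mathbb R$ that depends continuously on $k$. It satisfies
\begin{equation}
\epsilon\,[\theta-\delta(\theta)-H(\theta)]\ge0,\quad\text{strictly if }\theta\notin I .
\label{best}
\end{equation}
It is smooth except at the points $\theta_*+k\mathbb Z$, where the left slope of $\epsilon H$ exceeds the right slope.

Now introduce the $k$-periodic function
\[
\Phi_k(y)=\epsilon\,[H^m(y)-y+Nk].
\]
By the chain rule, if one of $y,H(y),\dots,H^{m-1}(y)$ lies in $\theta_*+k\mathbb Z$, then the left slope of $\Phi_k$ at $y$ exceeds its right slope. Such a point $y$ cannot be a minimum of $\Phi_k$.

\smallskip\noindent(ii) \emph{Every placement gives $\min\Phi_k\le0$.} Extend $S$ periodically to $\mathbb Z$, as $\dots<n_0<n_1<\dots$ with $n_{i+m}=n_i+N$. Let $u>0$ be the periodic eigenvector belonging to $E_\epsilon(S)$. Since $0<E_+\le2$ and $E_-<0$, we can write $E_\epsilon(S)=2-2C(k)$ with $k>0$, and with $k<\pi$ if $\epsilon=+1$. Define phases $\theta_n^\pm\in J$ by
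\begin{equation}
\frac{u_{n+1}}{u_n}=\frac{C(\theta_n^++k)}{C(\theta_n^+)},\qquad \theta_{n+1}^-=\theta_n^++k .
\label{phase}
\end{equation}
For $\epsilon=+1$ every positive ratio has a unique such representation. For $\epsilon=-1$ the ratio must lie in $(e^{-k},e^k)$. It does, because
\[
u_n=\frac{\kappa}{2\sinh k}\sum_i u_{n_i}e^{-k|n-n_i|}
\]
and there are controllers on both sides of every link.

By (\ref{add}), the eigenvalue equation $u_{n+1}+u_{n-1}=[2C(k)+\epsilon\kappa B_n]u_n$ becomes
\begin{equation}
T(\theta_n^+)=T(\theta_n^-)-\beta B_n .
\label{kick}
\end{equation}
For $\epsilon=-1$ this forces $\beta<2$, so $k$ is in the stated range.

The phase therefore advances by $k$ along each link, and drops by $\delta(\theta_n^-)$ at each controller. The numbers $y_i=\theta^-_{n_i}-kn_i$ satisfy $y_{i+1}=y_i-\delta(\theta^-_{n_i})$ and $y_m=y_0-Nk$. By (\ref{best}), $\epsilon[y_{i+1}-H(y_i)]\ge0$. Since $H$ is increasing, we obtain
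\begin{equation}
\Phi_k(y_0)\le0,\quad\text{strictly unless all }\theta^-_{n_i}\in I .
\label{nec}
\end{equation}

\smallskip\noindent(iii) \emph{A zero of $\Phi_k$ gives $E_\epsilon(S^*)\ge\lambda(k)$.} Let $\Phi_k(y_0)=0$. For $i\in\mathbb Z$ set
\begin{equation}
y_i=H^i(y_0),\qquad n_i=\lceil(\theta_*-y_i)/k\rceil ,
\label{pos}
\end{equation}
so that $y_{i+m}=y_i-Nk$ and $n_{i+m}=n_i+N$.

Let $a\ge1$ and $b$ be integers. If $H^a(y_i)<y_i-bk$, then iterating $m$ times gives $aN>bm$. Similarly, $H^a(y_i)>y_i-bk$ gives $aN<bm$. Hence $(y_i-y_{i+a})/k$ lies between $\lfloor aN/m\rfloor$ and $\lceil aN/m\rceil$, and so
\begin{equation}
n_{i+a}-n_i\in\{\lfloor aN/m\rfloor,\lceil aN/m\rceil\}.
\label{even}
\end{equation}
The periodic sequence $n_i-iN/m$ thus has oscillation less than $1$. If it is largest at $i=j$, then $n_i-n_j=\lfloor(i-j)N/m\rfloor$ for all $i$. So the $n_i$ form a rotation of $S^*$.

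For $n_i\le n<n_{i+1}$ put $\theta_n^+=y_{i+1}+kn$ and $\theta^-_{n+1}=\theta_n^++k$. We have $\theta^-_{n_i}\in I$ and $\theta^+_{n_i}=\theta^-_{n_i}-\delta(\theta^-_{n_i})$. Consequently all the phases lie in $J$ and satisfy (\ref{kick}). The ratios $r_n=C(\theta_n^++k)/C(\theta_n^+)$ are then positive and $N$-periodic, and $r_n+1/r_{n-1}=2C(k)+\epsilon\kappa B_n$. For every vector $v$ on the ring,
\[
\langle v,[\mathcal L+\epsilon\kappa B-\lambda(k)]v\rangle=\sum_n\Big(\sqrt{r_n}\,v_n-\frac{v_{n+1}}{\sqrt{r_n}}\Big)^2\ge0 .
\]

\smallskip\noindent(iv) \emph{Optimality and uniqueness.} At the end of the range of $k$ where $\lambda(k)$ is largest, $\min\Phi_k$ is positive. Indeed, for $\epsilon=+1$ we have $\delta<\pi$, so $\Phi_k>Nk-m\pi>0$ near $k=\pi$. For $\epsilon=-1$ we have $\Phi_k\ge2m\,\mathrm{artanh}(\beta/2)-Nk$, which diverges as $\beta\to2$.

Start from the value of $k$ in step (ii) and move toward that end. By continuity we meet a value $k'$ with $\min\Phi_{k'}=0$. Step (iii) gives
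\[
E_\epsilon(S^*)\ge\lambda(k')\ge\lambda(k)=E_\epsilon(S),
\]
and the second inequality is strict if $\min\Phi_k<0$.

Suppose now that $S$ is optimal. Then $\min\Phi_k=0=\Phi_k(y_0)$, so all the $\theta^-_{n_i}$ lie in $I$ by (\ref{nec}). By the last remark of step (i), none of them is an endpoint of $I$. Hence the positions $n_i$ are given by (\ref{pos}), and $S$ is a rotation of $S^*$. $\square$

\medskip
Theorem 1 has two consequences.

(a) \emph{The optimum always maximizes the average distance}, as was observed in Ref.~\cite{So}. The sum of the distances between controllers is $\sum_{a=1}^{m-1}\sum_{i=0}^{m-1}d(n_{i+a}-n_i)$, where $d(z)=\min(z,N-z)$ is concave. For each $a$, the $m$ integer arguments add up to $aN$. The inner sum is therefore maximal when they differ by at most one, and $S^*$ achieves this for every $a$.

The converse fails badly. Let $N$ and $m$ be even. The distances from any node to two antipodal nodes add up to $N/2$, so all sets invariant under a half turn have the same average distance as $S^*$. One of them consists of two opposite blocks of controllers. It has $\mu_1\le4\pi^2/(N-m)^2$, whereas the optimal value does not decrease with $N$ at fixed $m/N$.

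(b) \emph{The optimal value is a devil's staircase.} The optimal $\mu_1$ is a function $\mu^*(p)$ of $p=m/N$ alone, because the periodic pattern $S^*$ is. It is nondecreasing, as one sees by adding controllers on a common ring. We claim that it jumps at every rational $p\in(0,1)$:
\begin{equation}
\sup_{p'<p}\mu^*(p')<\mu^*(p).
\end{equation}
Take $\epsilon=+1$ and $\lambda(k)=\mu^*(p)$. Then $\min\Phi_k=0$, and $\Phi_k$ is not constant because it has a corner. So there is $\eta>0$ such that $\max\Phi_{k'}>0$ for all $k'\in(k-\eta,k]$. For these $k'$, the mean displacement $\lim_n[y-H^n(y)]/n$, which does not depend on $y$, is at most $k'/p$. On the other hand, if $\lambda(k')=\mu^*(p')$ with $p'<p$, then $H$ has a periodic orbit with mean displacement $k'/p'>k'/p$. Hence $\mu^*(p')\le\lambda(k-\eta)$ for all $p'<p$.

\section{Square lattices}

We now take the periodic square lattice with $N=l\times l$ nodes. The answer involves some constants attached to a planar lattice $\Lambda$ of unit density. Let $\xi$ run over the nonzero vectors of $2\pi\Lambda^*$, where $\Lambda^*$ is the dual lattice, and put
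\[
g_s(x)=\frac{e^{-|x|^2/4s}}{4\pi s},\qquad \phi(s)=\sum_\xi e^{-s|\xi|^2}.
\]
Poisson summation gives $1+\phi(s)=\sum_{x\in\Lambda}g_s(x)$. Hence $\phi(s)=1/(4\pi s)+O(1)$ for small $s$, and the limit
\begin{equation}
c_\Lambda=\lim_{s\to0}\Big[\frac{\ln(32s)+\gamma_E}{4\pi}+\int_s^\infty\phi(s')\,ds'\Big]
\label{cL}
\end{equation}
is approached with error $O(s)$. Here $\gamma_E$ is Euler's constant.

If $\Lambda$ is similar to $\mathbb Z+\tau\mathbb Z$, Kronecker's limit formula gives
\[
2\pi c_\Lambda=\gamma_E+\ln\frac{\sqrt2}{\pi\sqrt{\mathrm{Im}\,\tau}\,|\eta(\tau)|^2},
\]
where $\eta$ is the Dedekind function. For the triangular and the square lattices,
\[
c_\triangle=\frac1{2\pi}\Big[\gamma_E+\ln\frac{8\pi}{\sqrt3\,\Gamma(1/3)^3}\Big]\approx0.0471,\qquad c_\square\approx0.0488 .
\]
Let $\nu_\Lambda$ be the unique zero in $(0,\min|\xi|^2)$ of
\begin{equation}
W_\Lambda(\nu)=\frac1\kappa+\frac1{4\pi}\ln\frac1p+c_\Lambda+\sum_\xi\frac{\nu}{|\xi|^2(|\xi|^2-\nu)}-\frac1\nu .
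\label{W}
\end{equation}
Note that $W_\Lambda'\ge1/\nu^2$ and $1/\nu_\Lambda\ge(4\pi)^{-1}\ln(1/p)+c_\Lambda$. Finally, let $\bar\mu(\kappa)\ge8$ be the top of the spectrum of $\mathcal M$ on the infinite lattice $\mathbb Z^2$ with a single controller.

\medskip\noindent\textbf{Theorem 2.} \emph{There are absolute constants $C_0$ and $p_0>0$ such that the following holds for all $p\le p_0$ and all $\kappa>0$.}

\emph{(i) For every $l$, every placement with $1\le m\le pN$ satisfies $\mu_1\le p\nu_\triangle(1+C_0\sqrt p)$.}

\emph{(ii) There is a nearly triangular sublattice $\mathcal S\subset\mathbb Z^2$ of density at most $p$, independent of $\kappa$, such that pinning $\mathcal S$ gives $\mu_1\ge p\nu_\triangle(1-C_0\sqrt p)$ whenever $l$ is a multiple of the index of $\mathcal S$.}

\emph{(iii) For even $l$, both statements hold for $1/R$, with $p\nu_\triangle$ replaced by $p\nu_\triangle/\bar\mu(\kappa)$.}

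\medskip
In particular, at fixed gain the best attainable value obeys
\begin{equation}
\frac{p}{\mu_1}=\frac1{4\pi}\ln\frac1p+\frac1\kappa+c_\triangle+O\Big(\frac1{\ln(1/p)}\Big).
\end{equation}
Equation (\ref{W}) also determines every further term of this expansion in powers of $1/\ln(1/p)$.

The proof of (i) uses one substantial external result, Theorem 1.2 of Ref.~\cite{OAI}, whose proof is computer assisted. After rescaling, it states the following.

\begin{quote}
Let $\Lambda_p$ be the triangular lattice of density $p$. For every $t>0$ there is a real radial Schwartz function $\psi$ on $\mathbb R^2$ such that $\psi\le g_t$ and $\hat\psi\ge0$ everywhere, $\psi=g_t$ on $\Lambda_p\setminus\{0\}$, and $\hat\psi=0$ at the nonzero points of the reciprocal lattice.
\end{quote}

The use of such functions to bound pair energies is due to Cohn and Kumar \cite{CK}. Their combination with heat kernels to treat Coulomb energies is due to Petrache and Serfaty \cite{PS}. Lemma 1 is what lets us pass from pair energies to an eigenvalue.

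\medskip\noindent\emph{Proof.} All implied constants are independent of $\kappa$, $l$ and $S$. The Laplacian has symbol $\omega(k)=4-2\cos k_1-2\cos k_2$. On the zone $(-\pi,\pi]^2$,
\begin{equation}
\max\Big\{\frac{4|k|^2}{\pi^2},\ |k|^2-\frac{|k|^4}{12}\Big\}\le\omega(k)\le|k|^2 .
\label{om}
\end{equation}

Let $G_t(x)$ be the heat kernel of $\mathbb Z^2$. It is classical (see, e.g., Ref.~\cite{Mon}) that $G_t(0)=1/(4\pi t)+O(t^{-2})$, and that its Laplace transform is $(4\pi)^{-1}\ln(32/z)+o(1)$ as $z\to0$. Together these give
\[
a(t):=\int_0^tG_{t'}(0)\,dt'=\frac{\ln(32t)+\gamma_E}{4\pi}+O(1/t).
\]
Set $t_0=p^{-1/2}$ and $s_0=pt_0=\sqrt p$. The sum in (\ref{W}) equals $\int_0^\infty(e^{\nu s}-1)\phi(s)\,ds$. Using (\ref{cL}), we find for $\nu\le\min|\xi|^2/2$
\begin{equation}
\frac1\kappa+a(t_0)+\int_{s_0}^\infty e^{\nu s}\phi(s)\,ds-\frac1\nu=W_\Lambda(\nu)+O(\sqrt p).
\label{key}
\end{equation}

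\smallskip\noindent(i) \emph{Arbitrary placements.} Take $\Lambda$ triangular, $\nu=\nu_\triangle(1+C_0\sqrt p)$ and $\lambda=p\nu$. For small $p$ we have $\nu\le1$ and $t_*=(\ln2)/\lambda>t_0$. We verify (\ref{crit}).

Let $q$ be a probability vector on $S$, so that $|q|^2\ge1/(pN)$, and put $\hat q(k)=\sum_xq_xe^{ik\cdot x}$. For $t\le t_0$ we keep only the diagonal of $P_t$, whose entries are nonnegative:
\begin{equation}
\langle q,P_tq\rangle\ge G_t(0)\,|q|^2 .
\label{short}
\end{equation}

For $t\ge t_0$ we compare with the Gaussian energy
\[
Q_t=\sum_{x,x'\in S}\sum_{n\in\mathbb Z^2}q_xq_{x'}\,g_t(x-x'+ln)=\frac1N\sum_{k\in(2\pi/l)\mathbb Z^2}e^{-t|k|^2}|\hat q(k)|^2 .
\]
By (\ref{om}), the terms with $k$ in the zone add up to at most $\langle q,P_tq\rangle$. Since $\hat q$ is $2\pi$-periodic, Parseval's identity bounds the remaining terms by $O(e^{-t})|q|^2$. Thus
\begin{equation}
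\langle q,P_tq\rangle\ge Q_t-O(e^{-t})|q|^2 .
\label{long}
\end{equation}

In $Q_t$, replace $g_t$ by its minorant $\psi$ in all terms except those with $x=x'$ and $n=0$. Using $\hat\psi\ge0$ and $g_t(0)\ge\psi(0)$, we get
\begin{equation}
Q_t\ge[g_t(0)-\psi(0)]\,|q|^2+\frac{\hat\psi(0)}N\ge\frac{g_t(0)-\psi(0)+p\hat\psi(0)}{pN}=\frac{p\,[1+\phi(pt)]}{pN}.
\label{LP}
\end{equation}
The last step is Poisson summation for $\psi$ on $\Lambda_p$, which reads $\psi(0)+\sum_{x\in\Lambda_p\setminus\{0\}}g_t(x)=p\hat\psi(0)$.

Now integrate (\ref{short})--(\ref{LP}) against $e^{\lambda t}$, which lies between $1$ and $2$ on $[0,t_*]$. The resulting coefficient of $|q|^2$, namely $1/\kappa+a(t_0)-O(e^{-t_0})$, is positive for small $p$. Hence
\[
pN\Big[\langle q,Kq\rangle+\frac{|q|^2}\kappa\Big]\ge\frac1\kappa+a(t_0)-O(e^{-t_0})+\frac{2-e^{\nu s_0}}\nu+\int_{s_0}^{(\ln2)/\nu}e^{\nu s}\phi(s)\,ds .
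\]
Here $\min|\xi|^2=8\pi^2/\sqrt3$. Extending the integral to infinity therefore changes it by $O(2^{-8\pi^2/(\sqrt3\nu)})$, which is $O(p^2)$ because $2\pi\ln2/\sqrt3>2$.

By (\ref{key}), the right side equals $2/\nu+W_\triangle(\nu)+O(\sqrt p)$. Moreover,
\[
W_\triangle(\nu)\ge\frac1{\nu_\triangle}-\frac1\nu=\frac{C_0\sqrt p}{\nu}\ge C_0\sqrt p .
\]
If $C_0$ is chosen large and then $p_0$ small, the right side is at least $2/\nu$. This is (\ref{crit}), and Lemma 1 gives $\mu_1\le\lambda$.

\smallskip\noindent(ii) \emph{Periodic placements.} Fix any $\Lambda$ of unit density, with a fixed basis. Let $\mathcal S\subset\mathbb Z^2$ be a sublattice with a basis within bounded distance of the corresponding basis of a rotated copy of $p^{-1/2}\Lambda$. Its density is $\varrho=p[1+O(\sqrt p)]$. We show that pinning $\mathcal S$ gives
\begin{equation}
\mu_1=p\nu_\Lambda\,[1+O(\sqrt p)].
\label{sub}
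\end{equation}
This implies (ii). Indeed, rounding a basis of $(p^{-1/2}+b)\Lambda$ to integer vectors, with $\Lambda$ triangular and $b$ a large enough constant, gives $\varrho\le p$.

The positive eigenvector is unique up to scale, and hence $\mathcal S$-periodic. Let $k$ run over the points of $2\pi\mathcal S^*$ in the zone. Fourier transformation on $\mathbb Z^2/\mathcal S$ shows that $\mu_1$ is the unique zero in $(0,\min_{k\ne0}\omega)$ of the increasing function
\[
F(\mu)=\frac1\kappa+\varrho\sum_k\frac1{\omega(k)-\mu}
=\frac1\kappa-\frac\varrho\mu+\int_0^\infty e^{\mu t}\Big[\sum_{x\in\mathcal S}G_t(x)-\varrho\Big]dt .
\]
Let $\mu=p\nu$, with $\nu$ within a factor $2$ of $\nu_\Lambda$. For small $p$ we then have $\mu\le\omega(k)/2$ for all $k\ne0$.

For $t\le t_0$, Markov's inequality for the fourth moment of the walk gives $\sum_{x\in\mathcal S\setminus\{0\}}G_t(x)=O(t_0^2p^2)=O(p)$. So this range contributes $a(t_0)+O(\sqrt p\ln(1/p))$ to the integral.

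The range $t\ge t_0$ contributes
\[
\varrho\sum_{k\ne0}\frac{e^{-t_0[\omega(k)-\mu]}}{\omega(k)-\mu}.
\]
We make two replacements in this sum. The derivative of $e^{-t_0z}/z$ is $O(z^{-2}e^{-t_0z/2})$, and $c$ below denotes a positive constant.

First, replace $\omega(k)$ by $|k|^2$ and extend the sum beyond the zone. By (\ref{om}), each term changes by $O(e^{-ct_0|k|^2})$. The total change is $O(1/t_0)=O(\sqrt p)$.

Second, replace $|k|^2$ by the corresponding $p|\xi|^2$, and $\varrho$ by $p$. These are relative changes of size $O(\sqrt p)$. Each term, without the prefactor, changes by $O(\sqrt p\,|k|^{-2}e^{-ct_0|k|^2})$, and the total change is $O(\sqrt p\ln(1/p))$.

What remains is exactly $\int_{s_0}^\infty e^{\nu s}\phi(s)\,ds$. Since $\ln(1/p)=O(1/\nu)$, Eq.~(\ref{key}) gives
\[
F(p\nu)=W_\Lambda(\nu)+O(\sqrt p/\nu).
\]
Because $W_\Lambda'\ge1/\nu^2$, the function $F$ changes sign between the two points $p\nu_\Lambda(1\pm C_1\sqrt p)$ for a large enough constant $C_1$. This proves (\ref{sub}).

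\smallskip\noindent(iii) \emph{The eigenratio.} For even $l$, a checkerboard change of sign turns $\mathcal M$ into a matrix with nonnegative entries. Its Perron vector lifts to a positive solution on $\mathbb Z^2$. By the Schur test, $\mu_N$ bounds the spectrum of the lifted operator, which has at least one controller. Hence $\mu_N\ge\bar\mu(\kappa)$ for every placement.

For $\mathcal S$ we use the standard localization formula \cite{CFKS}. Choose an integer $w$ of order $p^{-1/2}$ such that a box of side $w$ contains at most one controller. Let $\chi$ be proportional to $\sin(\pi x_1/w)\sin(\pi x_2/w)$ on such a box and zero outside, with $\sum_x\chi(x)^2=1$. Let $\chi_z$ denote its translates. For every vector $v$,
\[
\langle v,\mathcal Mv\rangle=\sum_z\langle\chi_zv,\mathcal M\chi_zv\rangle-\sum_{\text{links }xx'}v_xv_{x'}\sum_z[\chi_z(x)-\chi_z(x')]^2\le[\bar\mu(\kappa)+O(w^{-2})]\,|v|^2 .
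\]
Thus $\mu_N\le\bar\mu(\kappa)[1+O(p)]$ for $\mathcal S$. Statement (iii) now follows from (i) and (ii), after enlarging $C_0$. $\square$

\medskip
Equation (\ref{sub}) also shows the limits of rules based on distance along the network. Consider the sublattice generated by $(r+1,r)$ and $(-r,r+1)$, of density $p=1/(2r^2+2r+1)$. The balls of radius $r$ around its points tile the lattice. At this density it therefore maximizes the least distance between controllers, and minimizes the greatest distance from a node to a controller.

However, it is a rotated square array. At fixed $\kappa$ and large $r$, its value of $p/\mu_1$ exceeds that of the triangular array by $c_\square-c_\triangle+o(1)$, which is positive. So it is not optimal, although the loss is small.

\section{Community structure}

Theorem 1 also answers an allocation problem for modular networks. Take $N\ge3$ copies of a connected network, each with the same distinguished gateway node, and link the gateways in a ring. Choose a set $S$ of $m$ communities, $1\le m<N$, and pin the same nonempty set of nodes in each of them.

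\medskip\noindent\textbf{Corollary.} \emph{Whatever the internal structure of the communities, the pinned nodes and the gain, the choices of $S$ that maximize $\mu_1$ are exactly the rotations of $S^*$.}

\medskip\noindent\emph{Proof.} Let $\lambda=\mu_1(S)$. Both controlled and uncontrolled communities occur, and $\mathcal M$ is irreducible. So for either type, the block of $\mathcal M-\lambda$ on the non-gateway nodes is positive definite. Eliminating these nodes leaves the Schur complement
\[
\mathcal L_{\rm ring}+V_0I+(V_1-V_0)B .
\]
Here $V_0$ and $V_1$ are the minima of the quadratic form of an isolated uncontrolled or controlled community, shifted by $\lambda$, over the vectors equal to $1$ at the gateway. The minimizers are positive, so $V_1>V_0$.

For $S$, the Schur complement is positive semidefinite and singular. Apply Theorem 1 with gain $V_1-V_0$. Unless $S$ is a rotation of $S^*$, the Schur complement for $S^*$ at the same $\lambda$ is positive definite, and so $\mu_1(S^*)>\lambda$. $\square$

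\section{Conclusions}

We have given a precise form to the principle, proposed in Ref.~\cite{So}, that controllers should be distributed uniformly, and we have proved it on the two lattices from which it was inferred.

On a ring, one placement is the unique optimum, up to rotation, for all gains at once. It maximizes the average distance among the controllers, although that property alone does not identify it. The same placement is optimal on a ring of communities.

On the square lattice, we have bounded the controllability of every sparse placement, and a nearly triangular array attains the bound up to a relative error $O(\sqrt p)$. The upper bound relies on the Gaussian minorants of Ref.~\cite{OAI}. The other results do not.

Some cases are not covered. The statements on $1/R$ require a ring of even length or a torus of even side, and the square lattice is solved only asymptotically, for small $p$. We have not treated networks with heterogeneous degrees. Lemma 1 holds for them as well, and may be a useful starting point.

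\end{document}
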